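# The Intersection Angles between Stable and Unstable Manifolds in 2N-Dimensional Symplectic Mappings with Finite Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove asymptotic formulae for all $N$ intersection angles between stable and unstable manifolds of coupled standard and double-well mappings, when the coupling does not vanish with the step $\epsilon$. For standard mappings the coupling may be any polynomial. Near every nondegenerate connecting orbit of the limit flow, $N-1$ angles have positive limits. The last one is a constant times $\epsilon^{-\sigma}e^{-2\pi\rho/\epsilon}(|Z(\epsilon)|+o(1))$, where $\rho$ is the half-width of the strip of analyticity of the orbit and $Z$ is a nonzero trigonometric sum in $1/\epsilon$. The intersection is transversal for a set of $1/\epsilon$ of density one, but tangencies can accumulate at $\epsilon=0$.

&nbsp;

Chaotic motion near a separatrix is organized by the crossings of stable and unstable manifolds, and the crossing angles control the transport through the separatrix. In a Hamiltonian flow one of these angles is zero, since both manifolds contain the direction of motion. For a symplectic mapping close to such a flow, transversality therefore depends on a single angle, which is invisible at every order of perturbation theory.

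In two dimensions this angle is well understood. Lazutkin [1] found its asymptotic form for the standard mapping, and Gelfreich [2] completed the proof. Fontich and Simó [3] gave general upper bounds. The constant in the formula was studied by Hakim and Mallick [4] and by Suris [5]. Generalized standard mappings of the plane were recently treated by Baldomá, Gil-Rams and Martín [6].

In higher dimensions, exponentially small upper bounds are available for discretized flows [7], and examples of coupled mappings were studied in Refs. [8, 9]. Hirata, Nozaki and Konishi [10] considered $N$ identical mappings with a coupling of order $\epsilon^2$. They obtained by formal expansion that one angle is exponentially small and the others are $O(\epsilon^2)$, and they suggested that a single exponentially small angle is the general rule. Their limit flow is separable and their orbit lies in an invariant plane, so their small angle is that of a planar mapping.

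Here we require no weak coupling, integrability, invariant plane or explicit orbit, and we obtain the leading term of the small angle. The result is stated in (22) and (23). We know of no earlier formula of this kind for such mappings.

We first classify the complex singularities of the limit orbit. We then solve an equation from which the resonant frequencies have been removed, and read the splitting from its residual. Several ingredients have precedents. Approximate first integrals were used to classify singularities of scalar equations in Ref. [11]. Poisson summation and Fourier methods are customary for the Peierls–Nabarro barrier; see Ref. [12] for an upper bound. The inner limit is Lazutkin's idea, and positivity arguments for its constant go back to Refs. [4, 5]. Interference between two singularities was established for a saddle-center in Ref. [13].

We study the mappings of $\mathbf R^N\times\mathbf R^N$

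$$p_{n+1}=p_n+\epsilon F(x_n),\qquad x_{n+1}=x_n+\epsilon p_{n+1},\qquad F=-\nabla V, \tag{1}$$

as $\epsilon\to+0$. The potential is independent of $\epsilon$ and is of standard (SM) or double-well (DW) type:

$$V=\sum_j c_j\cos q_j+V_1\ \ \text{(SM)},\qquad V=V_4+V_1,\quad V_4=\sum_j\frac{c_j}{4}q_j^4+W_4\ \ \text{(DW)}. \tag{2}$$

Here $c_j>0$, and $V_1(q)$ is any real polynomial (SM), or any real polynomial of degree at most 3 (DW). The real quartic form $W_4$ has coefficients bounded by a small number $b_0>0$ that depends only on $N$ and the $c_j$. We put $\alpha=0$ (SM), $1$ (DW), and $\sigma=2\alpha+3$. Orbits are the solutions of $\Delta x=F(x)$, where $(\Delta x)_n=(x_{n+1}-2x_n+x_{n-1})/\epsilon^2$. On functions of $t$, $\Delta$ denotes the same difference with step $\epsilon$. The dot product is bilinear, also for complex vectors.

Let $\gamma(t)$ be a nonconstant real solution of $\ddot q=F(q)$ that tends to equilibria $e_\pm$, possibly equal, as $t\to\pm\infty$. We normalize $V(e_\pm)=0$. Our only hypothesis is the following.

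**(H)** *The matrices $F'(e_\pm)$ are positive definite, and every bounded solution of $Lv:=\ddot v-F'(\gamma)v=0$ is a multiple of $\dot\gamma$.*

By intersection angles we mean the principal angles $\theta_1\ge\dots\ge\theta_N$ between the two tangent spaces, which do not depend on a choice of bases. For the flow at time $t_0$ we write $\theta_k^0(t_0)$. By (H), exactly one of these vanishes.

&nbsp;

We begin with the singularities. Let $|\mathrm{Im}\,t|<\rho$ be the largest strip in which $\gamma$ is analytic.

*The number $\rho$ is finite, and the line $\mathrm{Im}\,t=\rho$ carries finitely many singular points $t_\ell$. For each of them there is a vector $\kappa\ne0$ such that, with $t=t_\ell-i\epsilon\zeta$ and $\epsilon\to0$,*

$$\epsilon^{\alpha+1}\dot\gamma(t)\to i\Gamma'(\zeta),\qquad \epsilon^{\alpha+2}F(\gamma(t)+\epsilon^{-\alpha}Y)\to-\Phi(\Gamma(\zeta)+Y). \tag{3}$$

*The convergence is uniform for $\mathrm{Re}\,\zeta>0$ when $\zeta$, $1/\zeta$ and $Y\in\mathbf C^N$ are bounded, and*

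$$\begin{aligned}&\Gamma=-2\kappa\log\zeta,&&\Phi_j(U)=2\kappa_je^{-\kappa_jU_j},&&\kappa_j\in\{0,\pm i\}&&\text{(SM)},\\&\Gamma=\kappa/\zeta,&&\Phi=\nabla V_4,&&\nabla V_4(\kappa)=2\kappa&&\text{(DW)}.\end{aligned} \tag{4}$$

*For DW, $\kappa$ is real and is the continuation in $W_4$ of a vector with components in $\{0,\pm\sqrt{2/c_j}\}$.*

By Gronwall's inequality, in any strip of finite width $\gamma$ is analytic and exponentially close to $e_\pm$ for large $|\mathrm{Re}\,t|$. Hence $m(y)=2+\sup_{|\mathrm{Im}\,t|\le y}|\gamma|$ is finite for $y<\rho$. If $\rho$ is finite, the singular points on the boundary form a nonempty compact set.

We shall use an elementary iteration. Suppose that $m(y)\le(A/\delta)^am(y+\delta)^\vartheta$ for $y_0\le y<y+\delta\le y_1<\rho$, with $0<\vartheta<1$. Taking successive steps $\delta=2^{-n}(y_1-y_0)$ gives

$$m(y_0)\le C_{a,\vartheta}\,\bigl(A/(y_1-y_0)\bigr)^{a/(1-\vartheta)}. \tag{5}$$

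Below, $D=\rho-\mathrm{Im}\,t$.

Consider SM, so that $\ddot\gamma_j=c_j\sin\gamma_j+P_j$ with $P_j=-\partial_jV_1(\gamma)$. Let $\delta\le1$. Cauchy's estimate and $|\sin q|\ge\sinh|\mathrm{Im}\,q|$ give $|\mathrm{Im}\,\gamma|\le C\log(m(y+\delta)/\delta)$ for $|\mathrm{Im}\,t|\le y+\delta/2$. The gradient estimate for harmonic functions then yields

$$|\dot\gamma|\le C\delta^{-1}\log(m(y+\delta)/\delta)\qquad(|\mathrm{Im}\,t|\le y). \tag{6}$$

Integrating from the real axis, we get $m(y)\le C(1+y)\delta^{-2}m(y+\delta)^{1/2}$. If $\rho$ were infinite, (5) would give $m(y)\le C(1+y)^2$. Then $\gamma$ would be a polynomial bounded on $\mathbf R$, hence constant. So $\rho<\infty$ and $m(y)\le C(\rho-y)^{-4}$.

Now (6) gives $\dot\gamma=O(D^{-1}|\log D|)$ and $\gamma=O(\log^2D)$ as $D\to0$. The partial energy $E_j=\frac12\dot\gamma_j^2+c_j\cos\gamma_j$ obeys $\dot E_j=\dot\gamma_jP_j$. Thus $E_j$ and $P_j$ are bounded by powers of $|\log D|$, and in particular are $O(D^{-1/2})$. The function $z=e^{\pm i\gamma_j/2}$ satisfies

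$$\dot z^2=\frac{c_j}4(1+z^4)-\frac{E_j}2z^2,\qquad \ddot z=\frac{c_j}2z^3+\frac12(\pm iP_j-E_j)z. \tag{7}$$

By the first equation, $|\dot z|/(1+|z|^2)=O(D^{-1/2})$. So $z$ extends to the boundary as a map into the Riemann sphere, with Hölder exponent $1/2$. At a boundary point $t_*$, choose the sign so that $z(t_*)\ne\infty$. By the second equation, $\dot z$ also extends continuously near $t_*$.

If $z(t_*)\ne0$, then $(\gamma_j,\dot\gamma_j)$ has a finite limit, and we set $\kappa_j=0$. When this happens for all $j$, the point $t_*$ is regular. If $z(t_*)=0$, then $E_jz^2\to0$ on the vertical line through $t_*$, so $\dot z(t_*)^2=c_j/4$. We then set $\kappa_j=\pm i$ according to the chosen sign, and obtain

$$e^{\kappa_j\gamma_j}=\tfrac14c_j(t-t_*)^2(1+o(1)),\qquad (t-t_*)\dot\gamma_j\to-2\kappa_j .$$

This shows that the singular points are isolated, and it gives (3).

Consider DW. For small $b_0$ we have $|\nabla V_4(q)|\ge c|q|^3$ on $\mathbf C^N$. Also $m(y)\to\infty$ as $y\to\rho$, since otherwise $\gamma$ would be constant or would extend further. Cauchy's estimate gives $m(y)^3\le C\delta^{-2}m(y+\delta)$ once $m(y)$ is large. By (5), $\rho$ is finite, and $|\gamma|\le C/D$, $|\dot\gamma|\le C/D^2$ for small $D$. These constants depend only on $N$ and the $c_j$.

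Fix a boundary point $t_*$ and put $z(s)=e^{-s}\gamma(t_*-ie^{-s})$. For large $s$,

$$z''+3z'+2z=\nabla V_4(z)+O(e^{-s}),\qquad (z_j+z_j')^2=\tfrac12c_jz_j^4+O(b_0). \tag{8}$$

The second relation follows by integrating $\frac d{dt}(\frac12\dot\gamma_j^2+\frac14c_j\gamma_j^4)=O(b_0D^{-5})$. Its constant again depends only on $N$ and the $c_j$.

Let $\beta=b_0^{1/5}$. At $|z_j|=\beta$ we have $z_j'=-z_j+O(\beta^2)$. So if $|z_j|\le\beta$ at some large time, then $(z_j,z_j')=O(\beta)$ from then on. Otherwise

$$(1/z_j)'=1/z_j\mp\sqrt{c_j/2}+O(\beta)$$

with a fixed sign. Boundedness of $1/z_j$ then forces $(z_j,z_j')=(\pm\sqrt{2/c_j},0)+O(\beta)$.

Thus $(z,z')$ stays near one of the $3^N$ equilibria of the unforced equation with $W_4=0$. These are hyperbolic, with exponents $-1,-2$ in the zero components and $1,-4$ in the others. A solution that stays near a hyperbolic equilibrium under a forcing tending to zero converges to it. Hence, for small $b_0$, $(z,z')\to(\kappa,0)$ with $\kappa$ as described, or with $\kappa=0$.

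By continuous dependence on the data at $\zeta=1$, the function $\epsilon\gamma(t_*-i\epsilon\zeta)$ converges to $\kappa/\zeta$ along any path on which the limit is regular. If $\kappa=0$, we can reach $\zeta=0$, so $t_*$ is regular. If $\kappa\neq0$, we can reach $\zeta=\pm i$, so the singularity is isolated and (3) holds. This completes the classification.

Let $d(t)$ be the smaller of $1$ and the distance from $t$ to the points $t_\ell,\bar t_\ell$, and let $\langle t\rangle=1+|\mathrm{Re}\,t|$. From (3) and Cauchy's estimate in $Y$ we get, for $|w|\le d^{-\alpha}$,

$$|\dot\gamma|+d|\ddot\gamma|\le Cd^{-\alpha-1}\langle t\rangle^{-2},\qquad |F'(\gamma+w)|\le Cd^{-2},\qquad |F''(\gamma+w)|\le Cd^{\alpha-2}. \tag{9}$$

The operator norm of $\zeta^2\Phi'(\Gamma)$ is $2$ (SM) or close to $6$ (DW). Therefore, near the singular points,

$$d^2|F'(\gamma)|\le\tfrac23(\alpha+2)(\alpha+3). \tag{10}$$

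&nbsp;

Next we construct an approximate solution in the whole strip. We have $\Delta u(t)=\int_{-1}^1(1-|s|)\ddot u(t+\epsilon s)\,ds$. At frequency $\omega$ this multiplies the transform of $\ddot u$ by $S(\epsilon\omega)$, where $S(p)=4p^{-2}\sin^2(p/2)$. We invert $S$ only below its first zero.

Fix once and for all a smooth even function $0\le\chi\le1$, equal to $1$ on $[-3\pi/2,3\pi/2]$ and compactly supported in $(-2\pi,2\pi)$. Define

$$\hat k(p)=\chi(p)\frac{S(p)^{-1}-1}{p^2}\ge0,\qquad \psi=1-S\,(1+p^2\hat k)=(1-\chi)(1-S)\ge0. \tag{11}$$

Let $k$ be the real even Schwartz function with Fourier transform $\hat k$, and put $\mathcal K_\epsilon G(t)=\int k(s)G(t-\epsilon s)\,ds$. We consider the equation

$$\frac{d^2}{dt^2}\bigl(u+\epsilon^2\mathcal K_\epsilon F(u)\bigr)=F(u). \tag{12}$$

For functions analytic in $|\mathrm{Im}\,t|<\rho-K\epsilon$, with $K\ge1$, let $\|g\|_a=\sup d^a\langle t\rangle^2|g|$.

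*If $B$ and then $K$ are chosen large, then for all small $\epsilon$ equation (12) has a solution $u=\gamma+w$, real on $\mathbf R$, with $\|w\|_{\alpha+2}\le B\epsilon^2$.*

We first show that the linear problem $Lv=g+\lambda\dot\gamma$, $\int_{\mathbf R}v\cdot\dot\gamma\,dt=0$ has a unique solution $(v,\lambda)$ with

$$\|v\|_{\alpha+2}+|\lambda|\le C\|g\|_{\alpha+4}, \tag{13}$$

where $C$ is independent of $K$ and $\epsilon$. On the real axis this is the Fredholm alternative for an equation with exponential dichotomies on both half-lines [14], together with (H). It also bounds $\dot v$. Gronwall's inequality on vertical segments extends the bounds to the strip outside discs of a small fixed radius $s_0$ about the singular points.

Inside such a disc we integrate along the ray towards its center. With $s$ the distance to the center, (10) gives

$$|v(s)|\le C\|g\|_{\alpha+4}+\int_s^{s_0}(s'-s)\Bigl[\tfrac23(\alpha+2)(\alpha+3)\frac{|v(s')|}{s'^2}+\frac{\|g\|_{\alpha+4}}{s'^{\alpha+4}}\Bigr]ds'.$$

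We have $\int_s^\infty(s'-s)s'^{-\alpha-4}ds'=s^{-\alpha-2}/((\alpha+2)(\alpha+3))$. So the maximum of $s^{\alpha+2}|v|$ on the segment is at most $C\|g\|_{\alpha+4}$ plus two thirds of itself. This proves (13).

Given $(w,\lambda)$ with $\|w\|_{\alpha+2}+|\lambda|\le B\epsilon^2$, put

$$G=F(\gamma+w)+\lambda\dot\gamma,\qquad h=-\epsilon^2\mathcal K_\epsilon G,\qquad Q=F(\gamma+w)-F(\gamma)-F'(\gamma)w .$$

Let $(v,\tilde\lambda)$ solve the linear problem with $g=F'(\gamma)h+Q$, and map $(w,\lambda)$ to $(v+h,\tilde\lambda)$.

Since $d\ge K\epsilon$, we have $d(t)\le(1+|s|)\,d(t-\epsilon s)$, so $\mathcal K_\epsilon$ is uniformly bounded in our norms. For $K^2\ge B$ we may use (9), which gives

$$\|h\|_{\alpha+2}\le C\epsilon^2,\qquad \|Q\|_{\alpha+4}\le CB^2K^{-2}\epsilon^2,$$

with $C$ independent of $B$ and $K$. The same estimates bound the Lipschitz constant of the map by $C(1+B)K^{-2}+C\epsilon^2$. The map is therefore a contraction of the ball.

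Its fixed point is real and satisfies (12) with $F(u)$ replaced by $G$. As $k$ is even, this equation implies $\int G\cdot\dot u\,dt=0$. Also $\int F(u)\cdot\dot u\,dt=V(e_-)-V(e_+)=0$. Hence $\lambda\int\dot\gamma\cdot\dot u\,dt=0$, so $\lambda=0$ and (12) holds.

The residual $r=F(u)-\Delta u$ has Fourier transform $\psi(\epsilon\omega)\widehat{F(u)}(\omega)$. Fix $\rho'\in(8\rho/9,\rho)$. Shifting contours, we write $r$ as the sum of the convolutions of $F(u(\cdot\mp i\rho'))$ with the kernels

$$\frac1{2\pi}\int_{\pm\omega>0}\psi(\epsilon\omega)\,e^{-\rho'|\omega|+i\omega t}\,d\omega .$$

The integrand vanishes for $|\omega|\le3\pi/(2\epsilon)$. Integrating twice by parts in the kernels and in their $t$-derivatives, we obtain for real $t$

$$|r|+|\dot r|+|\ddot r|\le C\varrho\,\langle t\rangle^{-2},\qquad \varrho=e^{-4\pi\rho/(3\epsilon)}. \tag{14}$$

The number $\varrho$ is larger than the splitting, but $\varrho^2$ is much smaller, and only $\varrho^2$ will enter the error.

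&nbsp;

We now examine $u$ near a point $t_\ell$. The functions $\epsilon^\alpha w(t_\ell-i\epsilon\zeta)$ form a normal family in $\mathrm{Re}\,\zeta>K$, and every limit $Y$ obeys $|Y|\le B|\zeta|^{-\alpha-2}$. Put $U=\Gamma+Y$ and

$$\mathcal Kg(\zeta)=\int k(s)g(\zeta-is)\,ds,\qquad Ig(\zeta)=\zeta^2\int_1^\infty(s-1)g(s\zeta)\,ds .$$

By (3), (12) and dominated convergence, $(Y-\mathcal K\Phi(U))''=\Phi(U)-\Phi(\Gamma)$. Since $I$ gives the decaying double primitive,

$$Y=I[\Phi(\Gamma+Y)-\Phi(\Gamma)]+\mathcal K\Phi(\Gamma+Y). \tag{15}$$

In the norm $\sup|\zeta|^{\alpha+2}|Y|$, the right side is bounded at $Y=0$ independently of $B$ and $K$. By the computation used for (13), its Lipschitz constant on the ball of radius $B$ is at most $\frac23+C(1+B)K^{-2}$. For large $B$ and $K$ it is thus a contraction of that ball. So $Y$ is unique, and the whole family converges to it.

Define

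$$R=\Phi(U)+U(\zeta+i)-2U(\zeta)+U(\zeta-i),\qquad H_\ell=-\frac1{2\pi i}\int_{2K-i\infty}^{2K+i\infty}R\cdot U'\,e^{2\pi\zeta}\,d\zeta. \tag{16}$$

Then $\epsilon^{\alpha+2}r\to-R$ and $\epsilon^{\alpha+1}\dot u\to iU'$. The number $H_\ell$ is independent of $B$ and $K$, because $Y$ is the limit of the iterates of (15) from $0$ and the contour can be shifted.

*The numbers $H_\ell$ are real, nonzero and all of one sign.*

For SM, and for DW with $W_4=0$, uniqueness gives $U=\kappa U_0$. Here $U_0=\Gamma_0+Y_0$ solves the scalar version of (15), with

$$\Gamma_0=-2\log\zeta,\quad\Phi_0(U)=2e^U\ \ \text{(SM)},\qquad \Gamma_0=1/\zeta,\quad\Phi_0(U)=2U^3\ \ \text{(DW)}.$$

Hence $H_\ell=(\kappa\cdot\kappa)H$, where the scalar integral $H$ depends only on the type SM or DW.

Laplace transforms of nonnegative measures on $p\ge0$ are closed under sums and products. By Bernstein's theorem they are also closed under locally uniform limits. The operators $I$ and $\mathcal K$ multiply the measure by $p^{-2}$ and by $\hat k(p)\ge0$. Both $\Phi_0(U_0)$ and $\Phi_0(U_0)-\Phi_0(\Gamma_0)$ are series in $1/\zeta$ and $Y_0$ with nonnegative coefficients. So all the iterates, and $Y_0$ itself, are such transforms.

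It follows that the measures $\mu_1$ of $\Phi_0(U_0)$ and $\mu_2$ of $-U_0'$ satisfy

$$\mu_1\ge2p\,dp,\quad\mu_2\ge2\,dp\ \ \text{(SM)},\qquad \mu_1\ge p^2dp,\quad\mu_2\ge p\,dp\ \ \text{(DW)}.$$

The measure of $U_0''$ is $(1+p^2\hat k)\mu_1$, so by (11) that of the scalar $R$ is $\psi\mu_1$. Thus $-RU_0'$ is the transform of $(\psi\mu_1)*\mu_2$. It is integrable on vertical lines, so this measure has a continuous density, whose value at $2\pi$ is $H$. Therefore

$$H\ge\int_0^{2\pi}4p\,\psi(p)\,dp>0\ \ \text{(SM)},\qquad H\ge\int_0^{2\pi}p^2(2\pi-p)\psi(p)\,dp>0\ \ \text{(DW)}.$$

For DW with $W_4\ne0$, equation (15) involves only $V_4$ and one of finitely many real vectors $\kappa$. Its contraction is uniform in $W_4$. So $H_\ell$ is real and continuous in $W_4$, and it remains positive when $b_0$ is small. This proves the assertion.

We now define

$$\Theta=8\pi^2H,\qquad \nu_\ell=|H_\ell|/H>0,\qquad Z(\epsilon)=\sum_\ell\nu_\ell\,e^{2\pi i\,\mathrm{Re}\,t_\ell/\epsilon}. \tag{17}$$

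For SM, $\nu_\ell$ is the number of components of $\gamma$ that are singular at $t_\ell$. For DW with $W_4=0$, it is the sum of $2/c_j$ over the components with $\kappa_j\neq0$.

&nbsp;

We return to the mapping. For real $\tau$ we sample functions at the points $\tau+n\epsilon$ and write $\langle f|g\rangle=\epsilon\sum_nf_n\cdot g_n$. Poisson summation gives

$$M(\tau):=\langle r|\dot u\rangle=\sum_{n\in\mathbf Z}M_ne^{-2\pi in\tau/\epsilon},\qquad M_n=\int_{\mathbf R}r\cdot\dot u\,e^{2\pi int/\epsilon}dt .$$

Here $M_{-n}=\overline{M_n}$. Also $M_0=0$, since $\int F(u)\cdot\dot u\,dt=0$ and $\Delta u$ is an even average of $\ddot u$.

For $n\ge1$ we move the contour to $\mathrm{Im}\,t=\rho-2K\epsilon$. By (9) and Cauchy's estimate for $w$, we have $|r\cdot\dot u|\le Cd^{-\sigma}\langle t\rangle^{-2}$ up to this line. In the variable $\zeta$ this gives the integrable majorant $|\zeta|^{-\sigma}$ near each $t_\ell$. The rest of the line contributes less by a factor $\epsilon^{\sigma-1}$. Dominated convergence yields

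$$\begin{aligned}M_1&=-(-1)^\alpha\,2\pi iH\,\epsilon^{1-\sigma}e^{-2\pi\rho/\epsilon}\bigl(Z+o(1)\bigr),\\ |M_n|&\le C\epsilon^{1-\sigma}e^{-2\pi n(\rho-2K\epsilon)/\epsilon}.\end{aligned} \tag{18}$$

To pass from $u$ to true orbits, fix a smooth compactly supported $\phi:\mathbf R\to\mathbf R^N$ with $\int\phi\cdot\dot\gamma\,dt=1$. We seek $x_n=u(\tau+n\epsilon)+\xi_n$ and a new multiplier $\lambda$ such that $\Delta x-F(x)=\lambda\phi$ and $\langle\phi|\xi\rangle=0$. Equivalently,

$$\Delta\xi-F'(u)\xi-\lambda\phi=r+\tilde Q(\xi),\qquad\langle\phi|\xi\rangle=0, \tag{19}$$

where $\tilde Q(\xi)=F(u+\xi)-F(u)-F'(u)\xi$. We work with sequences tending to zero, in the supremum norm.

The linear operator on the left of (19) has index zero. Indeed, replacing $F'(u)$ by $F'(e_\pm)$ on the two half-lines is a compact change which makes the difference operator invertible, and we have added one unknown and one condition.

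Its inverse exists and is bounded uniformly for $\tau\in[0,\epsilon]$ and small $\epsilon$. If not, there are $\epsilon\to0$ and $\|\xi\|+|\lambda|=1$ with images tending to zero. The second differences $\Delta\xi$ are bounded. So along a subsequence the interpolants converge locally uniformly to a bounded solution of $Lv=\lambda\phi$ with $\int\phi\cdot v\,dt=0$. Pairing with $\dot\gamma$ gives $\lambda=0$ in the limit, and then (H) gives $v=0$. The maximum of $|\xi_n|$ thus tends to $1$ and is attained in a tail, where $F'(u)\ge c>0$. At that point $\xi\cdot(\Delta\xi-F'(u)\xi)\le-c|\xi|^2$, which is a contradiction.

By (14) and the implicit function theorem, (19) has a unique solution in a ball of radius independent of $\epsilon$. It is smooth in $\tau$, and $\xi$, $\lambda$ and their $\tau$-derivatives are $O(\varrho)$. By uniqueness, $\lambda(\tau)$ has period $\epsilon$. We pair (19) with $\dot u$ and use $\Delta\dot u-F'(u)\dot u=-\dot r$. This gives

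$$\lambda\langle\phi|\dot u\rangle=-M-\langle\dot r|\xi\rangle-\langle\tilde Q|\dot u\rangle .$$

The last two terms and their $\tau$-derivatives are $O(\varrho^2)$. The factor $\langle\phi|\dot u\rangle$ tends to $1$ and has bounded derivative. Put $A_\epsilon=\Theta\epsilon^{-\sigma}e^{-2\pi\rho/\epsilon}$ and $\varphi=2\pi\tau/\epsilon-\arg Z$. From (18) we obtain, uniformly in $\tau$,

$$\lambda=(-1)^\alpha\frac{\epsilon A_\epsilon}{2\pi}\bigl(|Z|\sin\varphi+o(1)\bigr),\qquad \lambda'=(-1)^\alpha A_\epsilon\bigl(|Z|\cos\varphi+o(1)\bigr). \tag{20}$$

Call an orbit *primary* if $\sup_n|x_n-\gamma(\tau+n\epsilon)|\le\delta_0$ for some $\tau$, where $\delta_0$ is small and fixed. In its tails $\Delta|x-e_\pm|^2\ge c|x-e_\pm|^2$, so it converges exponentially to $e_\pm$. By the intermediate value theorem, a change of $\tau$ by $O(\delta_0)$ achieves $\langle\phi|x-u\rangle=0$. Since $\partial_\tau x=\dot\gamma+o(1)$, the primary orbits correspond one to one to the zeros of $\lambda$ modulo $\epsilon$.

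There are at least two such zeros. Indeed, the action $\epsilon\sum_n[\frac12|(x_{n+1}-x_n)/\epsilon|^2-V(x_n)]$ is periodic in $\tau$, its derivative is $-\lambda\langle\phi|\partial_\tau x\rangle$, and the last factor tends to $1$. If $|Z|$ is bounded below, (20) shows that there are exactly two. At any zero we have $|Z|\sin\varphi=o(1)$, and so

$$|\lambda'|=A_\epsilon\bigl(|Z|+o(1)\bigr). \tag{21}$$

&nbsp;

It remains to find the tangent spaces $T^\pm$ of the stable and unstable manifolds. We take a point of a primary orbit with $\tau+n\epsilon\to t_0$. The space $T^\pm$ consists of the data $(\eta_n,(\eta_n-\eta_{n-1})/\epsilon)$ of the solutions of $\Delta\eta=F'(x)\eta$ that are bounded as $n\to\pm\infty$. In the tails $\Delta|\eta|^2\ge c|\eta|^2$, so these solutions decay exponentially, uniformly in $\epsilon$. Their limits are therefore decaying solutions of $Lv=0$. As all the spaces have dimension $N$, the $T^\pm$ converge to the tangent spaces for the flow.

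At a zero of $\lambda$, the sequence $\eta=\partial_\tau x$ satisfies $\Delta\eta-F'(x)\eta=\lambda'\phi$. Let $\eta^\pm$ be the homogeneous solutions that agree with $\eta$ for large $\pm n$, and let $X^\pm\in T^\pm$ be their data. The discrete Gronwall inequality gives

$$X^\pm\to X=(\dot\gamma(t_0),\ddot\gamma(t_0)),\qquad X^+-X^-=O(|\lambda'|).$$

Let $\Omega$ be the symplectic form. Summing the increments of the Wronskian of $\eta^-$ and $\eta$, we get

$$|\Omega(X^-,X^+)|=|\lambda'\langle\phi|\eta^-\rangle|=|\lambda'|(1+o(1)).$$

Since $T^\pm$ are Lagrangian, the singular values of $\Omega$ on $T^-\times T^+$ are the numbers $\sin\theta_k$. Take orthonormal bases that begin with $X^\pm/|X^\pm|$. The first row and column of the matrix of $\Omega$ are $O(|\lambda'|)$. The singular values of the remaining block tend to $\sin\theta_k^0>0$, $k<N$. The determinant therefore has modulus

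$$|\lambda'|\,|X|^{-2}(1+o(1))\prod_{k<N}\sin\theta^0_k .$$

Dividing by the $N-1$ largest singular values gives $\theta_N=|\lambda'||X|^{-2}(1+o(1))$. Together with (21), this proves our result.

**Theorem.** *Let $V$ be as in (2), and let $\gamma$ satisfy (H). For all small $\epsilon$ the mapping (1) has at least two primary orbits. On every primary orbit, at points with $\tau+n\epsilon\to t_0$,*

$$\theta_k=\theta_k^0(t_0)+o(1),\qquad\theta_k^0(t_0)>0\qquad(k=1,\dots,N-1), \tag{22}$$

$$\theta_N=\frac{\Theta}{|\dot\gamma(t_0)|^2+|\ddot\gamma(t_0)|^2}\;\frac{e^{-2\pi\rho/\epsilon}}{\epsilon^{\sigma}}\,\bigl(|Z(\epsilon)|+o(1)\bigr). \tag{23}$$

*Here $\sigma=3$ (SM), $5$ (DW), $Z$ is the finite nonempty sum (17), and $\Theta>0$ depends only on the type SM or DW. For each $\delta>0$ and all small $\epsilon$ with $|Z(\epsilon)|\ge\delta$, there are exactly two primary orbits, and both are transversal.*

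The constant for SM can be read from the case $N=1$, $V=\cos q$. There Gelfreich's theorem [2] gives the angle at $q=\pi$, in our coordinates, as $\pi\omega_0\epsilon^{-3}e^{-\pi^2/\epsilon}(1+o(1))$, where $\omega_0=1118.8277\ldots$ is Lazutkin's constant. Hence $\Theta=4\pi\omega_0$ for every $N$ and every polynomial coupling.

If one weight $\nu_\ell$ exceeds the sum of the others, the intersection is transversal for all small $\epsilon$. In general, $Z$ is an exponential sum in $1/\epsilon$ with distinct real frequencies, and its translates lie in a compact family of nonzero entire functions. So the measure of $\{|Z|<\delta\}$ in a unit interval of $1/\epsilon$ tends to zero with $\delta$, uniformly in the interval. Consequently, *on a set of $1/\epsilon$ of density one, the intersection is transversal and (23) holds with relative error $o(1)$.*

Hypothesis (H) can be verified for the ring of standard mappings at every strength of attractive coupling. Take any $c_j>0$ and

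$$V_1=\sum_j\frac{a_j}2(q_j-q_{j+1})^2+\frac{b_j}4(q_j-q_{j+1})^4,\qquad q_{N+1}=q_1, \tag{24}$$

with $a_j<0$ and $b_j\le0$. Consider the action $\int[\frac12|\dot q|^2+V(0)-V(q)]\,dt$ on paths from $0$ to $(2\pi,\dots,2\pi)$. Truncating a path to the cube $[0,2\pi]^N$ does not increase it. In the cube, $V(0)-V$ is nonnegative and vanishes only at the two endpoints, nondegenerately. The direct method therefore gives a minimizer $\gamma$.

Its second variation is nonnegative. The off-diagonal entries of $F'(\gamma)$ are nonpositive, and negative for neighbors. If $v$ is a bounded solution of $Lv=0$, then $(|v_1|,\dots,|v_N|)$ also makes the second variation vanish, so it is a solution too. By analyticity no $v_j$ changes sign. If $\int v_1\,dt=0$, then $v_1\equiv0$, and the equations for the $|v_j|$ give successively $v_2\equiv0,\dots,v_N\equiv0$. The kernel is thus one-dimensional, and the Theorem applies. When the $c_j$ are unequal, the diagonal is not invariant.

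The exceptional values of $\epsilon$ cannot be removed in general: *there are two coupled standard mappings, with fixed coupling, that have homoclinic tangencies along a sequence $\epsilon\to0$.* Take $c_1=c_2=1$ and $V_1=\mu[\frac14(q_1-q_2)^4-\frac a2(q_1-q_2)^2]$, and identify $q$ with $q+(2\pi,2\pi)$. With $s(t)=4\tan^{-1}e^t$, the Melnikov potential of the flow is $J_4-aJ_2$, where

$$J_n(y)=\frac1n\int\bigl(s(t+y)-s(t-y)\bigr)^ndt .$$

The ratio $J_4'/J_2'$ is positive for $y>0$ and tends to $0$ with $y$. Choose $y_0>0$ at which its derivative is nonzero, and let $a$ be its value there. Then $y_0$ is a nondegenerate critical point. For small $\mu\ne0$, Melnikov's method gives an orbit $\gamma$ near $(s(t+y_0),s(t-y_0))$ that satisfies (H) and is unique up to a time shift. After a shift it is invariant under

$$(q_1,q_2)(t)\mapsto(2\pi-q_2,\,2\pi-q_1)(-t).$$

For small $\mu$ we have $\rho<2$. Otherwise the bound (5), which is uniform in $\mu$, would make $s$ analytic in $|\mathrm{Im}\,t|<2$. By continuous dependence, $\gamma$ can be continued along $[0,2i]$. Hence no $t_\ell$ has real part zero. Fix such a $\mu$, and choose $\phi$ with the symmetry of $\dot\gamma$.

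The uniqueness of our fixed points shows that $\lambda(\tau)$ is odd and that $\lambda'(0)$ is continuous in $\epsilon$. By (20), $\lambda'(0)=A_\epsilon(\mathrm{Re}\,Z+o(1))$. Now $\mathrm{Re}\,Z$ is a nonzero almost periodic function of $1/\epsilon$ with mean zero. So $\lambda'(0)$ changes sign infinitely often as $\epsilon\to0$. At each of its zeros $X^+=X^-$, and the manifolds are tangent.

The orbit of Ref. [10] is covered as well. There the mappings are identical, the coupling is $\epsilon^2$ times (24) with $a_j=a$ and $b_j=b$ arbitrary, and the orbit lies on the diagonal. Let $s(t)$ be the planar separatrix and $f$ the planar force. The linearized equation splits orthogonally into

$$\Delta\eta=\bigl(f'(x)-4\epsilon^2a\sin^2(\pi k/N)\bigr)\eta,\qquad k=1,\dots,N.$$

The angle of the mode $k=N$ is given by the planar case of (23). For another mode, we sum the increments of the Wronskian of its decaying solutions with those of the mode $k=N$. All these solutions converge to $\dot s$ with uniform exponential decay. The stable and unstable lines turn in opposite directions, and the two half-line sums add up to the angle

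$$\frac{4\epsilon^2|a|\sin^2(\pi k/N)}{\dot s(t_0)^2+\ddot s(t_0)^2}\int_{-\infty}^\infty\dot s^2\,dt+o(\epsilon^2).$$

The formulae (22) and (23) confirm, for the mappings (1) under (H), the expectation of Ref. [10] that just one angle is exponentially small. For SM, the exponent and the factor $Z$ depend on the coupling only through the positions and multiplicities of the nearest singularities. Two questions remain open. A large quartic coupling in DW is as singular as the on-site force, and our classification does not cover it. Also, our estimates are for fixed $N$, so they do not decide how the escape rate near the manifolds grows with the number of degrees of freedom.

&nbsp;

[1] V. F. Lazutkin, VINITI preprint (1984); English translation, J. Math. Sci. **128** (2005), 2687.

[2] V. G. Gelfreich, Commun. Math. Phys. **201** (1999), 155.

[3] E. Fontich and C. Simó, Ergod. Th. & Dynam. Sys. **10** (1990), 295.

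[4] V. Hakim and K. Mallick, Nonlinearity **6** (1993), 57.

[5] Yu. B. Suris, Nonlinearity **7** (1994), 1225.

[6] I. Baldomá, D. Gil-Rams and P. Martín, arXiv:2611.19842.

[7] B. Fiedler and J. Scheurle, Mem. Amer. Math. Soc. **119** (1996), No. 570.

[8] V. G. Gelfreich and D. K. Sharomov, Phys. Lett. A **197** (1995), 139.

[9] Y. Hirata, K. Nozaki and T. Konishi, Prog. Theor. Phys. **101** (1999), 1181.

[10] Y. Hirata, K. Nozaki and T. Konishi, arXiv:chao-dyn/9906021.

[11] G. Filipuk and R. G. Halburd, J. Math. Phys. **50** (2009), 023509.

[12] M. Jenkinson and M. I. Weinstein, arXiv:1405.3892.

[13] I. Baldomá, M. Guardia and D. E. Pelinovsky, arXiv:2412.01563.

[14] K. J. Palmer, J. Differential Equations **55** (1984), 225.
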